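\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\tA}{\widetilde A}
\newcommand{\tcA}{\widetilde{\mathcal A}}
\newcommand{\tB}{\widetilde B}
\newcommand{\tE}{\widetilde E}
\newcommand{\tF}{\widetilde F}
\newcommand{\tX}{\widetilde X}
\newcommand{\tv}{\tilde v}
\newcommand{\Lch}{\check\Lambda}
\newcommand{\ach}{\check\alpha}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[A Delzant theorem for the universal centralizer]{A Delzant theorem for the universal centralizer and Lagrangian fibrations by algebraic tori}
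\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a connected complex reductive group of rank $n$, with maximal torus $T$ and Weyl group $W$. Let $\Lambda$ be the character lattice of $T$, and put $V=\Lambda\otimes\CC$. The stabilizers of the regular elements of $\mathfrak g^*$ descend to a smooth commutative group scheme $\fZ$ over $V/W$, the {\em universal centralizer}. It is symplectic, and it has a Hamiltonian action on the Coulomb branches \cite{BFN} of the gauge theories whose gauge group is Langlands dual to $G$, see \cite{Te1}. For $G=T$ these Coulomb branches are affine hypertoric varieties.

Delzant \cite{De} classified compact symplectic toric manifolds by polytopes. Bielawski and Foscolo \cite[Introduction]{BF} proposed to look for a theorem of the same type for affine symplectic varieties of dimension $2n$ with a Hamiltonian action of $\fZ$. It would give an axiomatic description of Coulomb branches. They raise the case of a torus separately in \cite[Remark 5.8]{BF}.

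We prove such a theorem for every $G$ (Theorem \ref{delzant}). Suppose that the action is faithful and that the moment map is surjective with connected general fiber. Then the variety is determined by three things:
\begin{itemize}
\item a $W$-invariant arrangement of affine hyperplanes in $V$ with integer multiplicities, which are positive except that $-2$ and $-4$ may occur on reflection hyperplanes;
\item a splitting of an extension of $W$ by $T$ attached to the arrangement, with a marking of the hyperplanes of negative multiplicity;
\item a closed $W$-invariant polynomial 2-form on $V$.
\end{itemize}
We also determine which of these data occur. We assume no grading, no symplectic resolution and no section of the moment map. Indeed, there are examples without even a rational section.

\subsection{}
The group scheme plays a small role in the proof. Our main result, Theorem \ref{main}, concerns affine Lagrangian fibrations $X\to B$ whose general fiber is an algebraic torus, over an {\em arbitrary} normal base. We classify those whose periods have no poles. The base turns out to be a finite quotient of a smooth parallelized variety. Over the generic point of a divisor there is a short list of local models. Any choice of local models compatible with the generic fiber extends in exactly one way to a symplectic variety over $B$, with no obstruction in codimension 2 or higher.

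For a fibration over a cone the periods never have poles. We thus obtain the list of all conical symplectic varieties with a homogeneous fibration by tori, together with their Hilbert series (Theorem \ref{cones}). Fibrations whose periods do have poles exist (see \ref{periods}), and we do not classify them.

\subsection{Earlier work}
The closest classification results concern tori. Namikawa \cite{Na2} showed that a conical symplectic variety with a projective symplectic resolution and a compatible effective Hamiltonian action of a torus of half the dimension is hypertoric. Losev \cite{Lo} treated multiplicity free torus actions on Stein manifolds. For compact groups, Knop \cite{Kn} used the universal centralizer to classify multiplicity free Hamiltonian manifolds.

More is known about constructions. Bezrukavnikov, Finkelberg and Mirkovi\'c \cite{BFM} described $\fZ$ as an affine blow-up, by comparing flat families away from codimension 2 in the base. We use their description and this way of comparing varieties, which was extended to Coulomb branches in \cite[Theorem 5.26]{BFN}. Bielawski and Foscolo \cite{BF} attach symplectic varieties to strongly $W$-invariant hypertoric varieties. Webster \cite{We2} describes the rational, $K$-theoretic and elliptic Coulomb branches of a representation through their divisorial valuations. Coulomb branches of noncotangent type are constructed in \cite{BDFRT} and \cite{Te2}, and the extension of $W$ by $T$ appears as an obstruction in \cite{Te2} and \cite{BF}. These papers start from a representation or a hypertoric variety. What is new here is the converse, and existence for all the data that the converse produces.

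Two ingredients of our existence proof are adapted from the gauge theory case. The operators attached to a path in Section \ref{monopole} are modeled on Webster's presentation of Coulomb branch algebras \cite{We1}. The deduction of finite generation from leading terms follows \cite[Section 6]{BFN}.

\section{Definitions and main results}

\subsection{Toric fibrations}\label{toric}
Varieties are complex, irreducible and quasi-projective. A {\em symplectic variety} \cite{Be} is a normal variety with a symplectic form $\omega$ on its smooth locus which extends to a regular form on a resolution.

Let $X$ be a symplectic variety of dimension $2n$, and let $B$ be a normal variety of dimension $n$ with function field $K$. We call an affine morphism $\varpi\colon X\to B$ a {\em toric fibration} if it has the following two properties.

(i) Every prime divisor of $B$ is dominated by a prime divisor of $X$. This holds if $\varpi$ is surjective.

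(ii) Over a finite extension $L$ of $K$ the generic fiber is the spectrum of $S=L[y_1^{\pm1},\dots,y_n^{\pm1}]$, and
\begin{equation}\label{form}
\omega=\sum_i\theta_i\wedge d\log y_i+\beta,\qquad \theta_i\in\Omega^1_{L/\CC},\quad \beta\in\Omega^2_{L/\CC}.
\end{equation}
Thus the general fiber is a Lagrangian torus, on which the Hamiltonian vector fields of functions on $B$ are translation invariant.

Let $\Lambda=S^\times/L^\times$, with basis $\lambda_i=[y_i]$. Let $\Lch$ be the dual lattice, and put $V=\Lambda\otimes\CC$ and $T=\Spec\CC[\Lambda]$. The absolute Galois group of $K$ acts on $\Lambda$ through a finite group $W\subset GL(\Lambda)$. By Hilbert's Theorem 90 we can and will take $L$ to be the corresponding Galois extension with group $W$. We write $\tF$ for the fraction field of $S$, so that $F=\tF^W$ is the function field of $X$. We denote by $\tB$ and $\tX$ the normalizations of $B$ in $L$ and of $X$ in $\tF$.

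The algebra $S=\bigoplus S_\lambda$ is graded by $\Lambda$. Its nonzero homogeneous elements are called {\em monomials}. The components of $g\in S$ are denoted by $g_\lambda$, and the {\em support} of $g$ is the set of $\lambda$ with $g_\lambda\ne0$.

\subsection{Periods}\label{periods}
The $V$-valued rational form $\theta=\sum\theta_i\otimes\lambda_i$ on $\tB$ does not depend on the coordinates $y_i$. It is $W$-invariant and closed. For $\chi\in\Lch$ we put $\theta_\chi=\langle\chi,\theta\rangle$; up to a constant, this is the period of $\omega$ along the cycle $\chi$. The $\theta_i$ form a basis of $\Omega^1_{L/\CC}$. So the equations $\theta(\partial_v)=v$, $v\in V$, define commuting rational vector fields $\partial_v$ on $\tB$, and $w\partial_vw^{-1}=\partial_{wv}$ for $w\in W$.

We say that $\varpi$ is {\em of the first kind} if $\theta$ is regular on a resolution of $\tB$. This is a real restriction. The open set $y=1+bz\ne0$ in the $(b,z)$-plane, with $\omega=d\log b\wedge d\log y$, is a toric fibration over the $b$-line for which $\theta$ has a pole.

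We say that $\varpi$ is {\em homogeneous} if it is $\Gm$-equivariant, $\omega$ has weight $\ell>0$, and $B$ is affine with $\CC[B]=\CC\oplus\CC[B]_{>0}$.

\begin{thm}\label{base}
Let $\varpi$ be a toric fibration.

a) The vector fields $\partial_v$ are regular on $\tB$.

b) If $\varpi$ is of the first kind, then $\tB$ is smooth and $\theta$ trivializes its tangent bundle. In particular, if $B$ is projective, then $\tB$ is an abelian variety.

c) If $\varpi$ is homogeneous, then $\tB\simeq V$ equivariantly for $W$, with $\theta_i=dx_i$ for the linear coordinates $x_i$. In particular, $\varpi$ is of the first kind.
\end{thm}

\subsection{Coulomb data}\label{data}
A {\em generic datum} consists of
\begin{itemize}
\item a lattice $\Lambda$ of rank $n$ and a finite group $W\subset GL(\Lambda)$;
\item a smooth variety $\tB$, with function field $L$, on which $W$ acts faithfully;
\item a $\Lambda$-graded $L$-algebra $S\simeq L[\Lambda]$ with an action of $W$ compatible with the actions on $L$ and $\Lambda$;
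\item a closed $W$-invariant form \eqref{form} such that $\theta$ trivializes the tangent bundle of $\tB$.
\end{itemize}

Let $H\subset\tB$ be a prime divisor, with local ring $\cO_H$ and uniformizer $t_H$. An element $s\ne1$ of $W$ which fixes $H$ pointwise fixes a hyperplane in a tangent space to $\tB$. Hence it acts on $V$ as a reflection, and it is unique. In this case we call $H$ a {\em mirror} and write $s=s_H$.

A {\em Gauss valuation} over $H$ is an integer valued valuation $\nu$ of $\tF$ which extends $\ord_H$ and satisfies $\nu(g)=\min_\lambda\nu(g_\lambda)$ for $g\in S$. It is determined by its values on monomials, and these valuations form a torsor under $\Lch$. We put $S^\nu=\{g\in S:\nu(g)\ge0\}$ and $Y^\nu=\Spec S^\nu$. We call $\nu$ {\em admissible} if $\omega$ is regular on $Y^\nu$.

A {\em local datum} at $H$ is of one of two types. Each comes with a ring $S_H$, an integer $m_H$, a function $\nu_H$ on monomials and, if $m_H\neq0$, a primitive vector $\chi_H\in\Lch$ defined up to sign.

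A {\em segment} is an unordered pair $\nu',\nu''$ of admissible valuations, possibly equal. We put
$$S_H=S^{\nu'}\cap S^{\nu''},\qquad \nu_H=\tfrac12(\nu'+\nu''),\qquad \nu''-\nu'=m_H\chi_H,\quad m_H\ge0.$$

A {\em blow-up datum} exists only if $H$ is a mirror. It is an admissible valuation $\nu_H$ fixed by $s_H$, together with a nonempty union $Z_H$ of irreducible components of the fixed locus of $s_H$ in the closed fiber of $Y^{\nu_H}$. If $I$ is the ideal of $Z_H$, we put $S_H=S^{\nu_H}[I/t_H]$. We put $m_H=-2$ if $Z_H$ is the whole fixed locus, and $m_H=-4$ otherwise. The vector $\chi_H$ is defined by $s_H\chi_H=-\chi_H$.

A {\em Coulomb datum} is a generic datum with a $W$-equivariant choice of a local datum at every $H$, such that $m_H=0$ and $\nu_H(y_i)=0$ for all but finitely many $H$. A divisor with $m_H\ne0$ is a {\em wall}. A wall is {\em positive} or {\em negative} according to the sign of $m_H$.

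A Coulomb datum defines a quasi-coherent sheaf of algebras on $\tB$,
$$\tcA(U)=\bigcap_{H\cap U\ne\emptyset}S_H,$$
whose stalk at $H$ is $S_H$. We denote by $\cA$ the sheaf of its $W$-invariants on $B=\tB/W$.

\begin{thm}\label{main}
a) For any Coulomb datum, $\Spec_B\cA$ is a symplectic variety, and its projection to $B$ is a toric fibration of the first kind. The projection is surjective with fibers of pure dimension $n$. It is flat if $B$ is smooth.

b) Every toric fibration of the first kind comes from a Coulomb datum, which is unique up to isomorphism.
\end{thm}

\subsection{Arrangements}\label{arr}
Let $W\subset GL(\Lambda)$ be any finite group, and let $\tB=V$ with $\theta_i=dx_i$. Put $S=\CC(V)[\Lambda]$, with monomials $y^\lambda$, and $\omega_0=\sum dx_i\wedge d\log y_i$. Order $\Lch$ lexicographically. An affine hyperplane $H$ with rational normal has a unique equation $t_H=\chi_H-c$ with $\chi_H>0$ primitive.

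A {\em multiplicity function} is a finitely supported $W$-invariant function $H\mapsto m_H\in\ZZ$ on the set of such hyperplanes. We require $m_H\ge0$, except that $-2$ and $-4$ are allowed on mirrors. We put $m_H=0$ for all other prime divisors. Given $m$, define
\begin{equation}\label{normal}
\nu_H(fy^\lambda)=\ord_H(f)+\tfrac12m_H\chi_H(\lambda).
\end{equation}
Let $N_m$ be the group of automorphisms of $S$ which act on $\CC(V)$ and on the degrees by the same element $w\in W$, and carry each $\nu_H$ to $\nu_{wH}$. Every $w$ has the lift
\begin{equation}\label{lift}
\dot w(y^\lambda)=y^{w\lambda}\prod_{H:\ w^{-1}\chi_H<0}t_H^{-m_H\chi_H(w\lambda)}.
\end{equation}
Since invertible functions on $V$ are constant, we get an extension
$$1\to T\to N_m\to W\to1.$$

A {\em Delzant quadruple} $(m,\sigma,Z,\beta)$ consists of a multiplicity function $m$, a splitting $\sigma\colon W\to N_m$, a marking $Z$, and a closed $W$-invariant polynomial 2-form $\beta$ on $V$. Here a {\em marking} is an equivariant choice of nonempty sets $Z_H$ as in \ref{data}, one for each negative wall. For $m_H=-2$ there is no choice, but $\sigma(s_H)$ is required to have a fixed point in the closed fiber of $Y^{\nu_H}$. For $m_H=-4$ the fixed locus must have two components (see \ref{blowups}), and $Z_H$ is one of them. The torus $T$ acts on the pairs $(\sigma,Z)$ by conjugation.

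\begin{prop}\label{quad}
Coulomb data with $\tB=V$ and $\theta_i=dx_i$, up to isomorphisms which are the identity on $V$ and $\Lambda$, correspond bijectively to $T$-conjugacy classes of Delzant quadruples. The form is $\omega=\omega_0+\beta$.
\end{prop}

We write $X(m,\sigma,Z,\beta)$ for the resulting symplectic variety.

\subsection{Hamiltonian actions}
Now let $\Lambda$ and $W$ come from a reductive group $G$. Let $X$ be an affine symplectic variety of dimension $2n$ with a morphism $\varpi\colon X\to V/W$. An action $a\colon\fZ\times_{V/W}X\to X$ is {\em Hamiltonian} if $a^*\omega=p_1^*\omega_\fZ+p_2^*\omega$ over the smooth locus. We call $X$ {\em multiplicity free} if $\varpi$ is surjective with connected general fiber, and the generic fiber of $\fZ$ acts faithfully.

\begin{thm}\label{delzant}
The multiplicity free Hamiltonian $\fZ$-varieties are exactly the varieties $X(m,\sigma,Z,\beta)$ such that $m_H=-4$ occurs only on mirrors of coroots divisible by $2$ in $\Lch$. Two of them are isomorphic as Hamiltonian $\fZ$-varieties if and only if their quadruples are $T$-conjugate.
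\end{thm}

\subsection{Cones}
An affine symplectic variety is {\em conical} if it has a grading such that $\CC[X]=\CC\oplus\CC[X]_{>0}$ and $\omega$ has positive weight. Consider a quadruple, for any finite $W$, whose walls pass through $0$. Put
$$\Delta(\lambda)=\frac12\sum_Hm_H|\chi_H(\lambda)|,\qquad r_\lambda=y^\lambda\prod_H\chi_H^{\,m_H\max(0,-\chi_H(\lambda))}.$$
The group $N_m$ permutes the lines $\CC r_\lambda$. So the stabilizer $W_\lambda$ acts on $r_\lambda$, through $\sigma$, by a character $\varepsilon_\lambda$.

\begin{thm}\label{cones}
a) The conical symplectic varieties with a homogeneous toric fibration are exactly the varieties $X(m,\sigma,Z,0)$ whose walls pass through $0$ and which satisfy $\Delta(\lambda)>0$ for all $\lambda\ne0$.

b) Such a variety has a conical grading with Hilbert series
$$\sum_{\lambda\in\Lambda/W}\frac{q^{2\Delta(\lambda)}}{|W_\lambda|}\sum_{w\in W_\lambda}\frac{\varepsilon_\lambda(w)}{\det_V(1-q^2w)}.$$
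\end{thm}

Part b) is the monopole formula of \cite{CHZ}, twisted by the characters $\varepsilon_\lambda$.

\section{Calculations in codimension 1}\label{codim1}

Throughout this section we fix a generic datum and a prime divisor $H\subset\tB$, with uniformizer $t$ and residue field $\kappa$. If $H$ is a mirror, we write $s=s_H$ and choose $t$ with $s(t)=-t$. We put $\Omega=\omega^n$. It is a nonzero constant multiple of
$$\theta_1\wedge\dots\wedge\theta_n\wedge d\log y_1\wedge\dots\wedge d\log y_n.$$
We also fix a $W$-invariant Euclidean norm on $\Lambda_\RR$.

\subsection{Admissible valuations}\label{adm}
Let $\nu$ be a Gauss valuation. Choose the $y_i$ with $\nu(y_i)=0$, so that $S^\nu=\cO_H[y_1^{\pm1},\dots,y_n^{\pm1}]$. Then $\Omega$ generates the canonical sheaf of $Y^\nu$, and $\nu$ is admissible if and only if the form $\beta$ of \eqref{form} is regular at $H$.

Passing from $\nu$ to $\nu+\eta$, where $\eta\in\Lch$, replaces $y_i$ by $t^{-\eta(\lambda_i)}y_i$ and $\beta$ by $\beta+\theta_\eta\wedge d\log t$. So if $\nu$ is admissible, then $\nu+\eta$ is admissible exactly when $\theta_\eta$ restricts to zero on $H$. Since $\theta$ is a coframe, such $\eta$ form a saturated subgroup of rank at most 1. Thus {\em all admissible valuations over $H$ lie on one line}. If $H$ is a mirror, the subgroup is generated by the primitive vector $\chi$ with $s\chi=-\chi$, and $s$ acts on the line as a reflection.

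\subsection{Segments}\label{segments}
For a monomial $u$ of degree $\lambda$ we have
$$\min(\nu'(u),\nu''(u))=\nu_H(u)-\tfrac12m_H|\chi_H(\lambda)|.$$
So $S_H$ is graded, and it is spanned by the monomials with
\begin{equation}\label{bound}
\nu_H(u)\ge\tfrac12m_H|\chi_H(\lambda)|.
\end{equation}
The two sides of \eqref{bound} always differ by an integer. For $m_H>0$ choose the basis with $\chi_H(\lambda_i)=\delta_{1i}$, and the $y_i$ with $\nu'(y_i)=0$. Then
$$S_H=\cO_H[y_1,\ t^{m_H}y_1^{-1},\ y_2^{\pm1},\dots,y_n^{\pm1}].$$
In all cases $S_H$ is normal, and the components of the closed fiber of $\Spec S_H$ are the divisors of $\nu'$ and $\nu''$.

\subsection{Blow-ups}\label{blowups}
Let $H$ be a mirror and $\nu$ an admissible valuation fixed by $s$. Write $s\lambda=\lambda-\chi(\lambda)\gamma$. Then $\gamma\in\Lambda$ and $\chi(\gamma)=2$, so either $\gamma$ or $\gamma/2$ is primitive.

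Let $u$ be a monomial of degree $\lambda$ with $\nu(u)=0$. The reduction $\phi(\lambda)$ of $u/s(u)$ modulo $t$ depends only on $\lambda$, and $\phi$ is a homomorphism. The fixed locus of $s$ in the closed fiber of $Y^\nu$ is given by the equations $\phi(\lambda)=1$. Suppose it is nonempty. If $\chi(\lambda)=0$, then $\phi(\lambda)$ lies in $\kappa$ and must equal 1. Hence $\phi(\lambda)=\phi_1^{\chi(\lambda)}$ for a monomial $\phi_1$ of degree $\gamma$, and the fixed locus is the smooth hypersurface $\phi_1=1$. It is irreducible unless $\phi_1$ is the square of a monomial $\psi$ over $\kappa$. In that case it has the two components $\psi=\pm1$.

So in a blow-up datum with $m_H=-2d$ we have $Z_H=\{t=0,\ u_H=1\}$, where $u_H$ is a monomial of degree $\alpha_H=\gamma/d$ with $\nu(u_H)=0$. Put $\ach_H=d\chi$. Then $s\lambda=\lambda-\ach_H(\lambda)\alpha_H$, and
\begin{equation}\label{saction}
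s(u)\equiv u\,u_H^{-\ach_H(\lambda)}\pmod{tS^\nu}\qquad\text{for }u\in S_\lambda,\ \nu(u)=0.
\end{equation}
We have $S_H=S^\nu[z]$ with $z=(u_H-1)/t$. Its spectrum is open in the blow-up of $Y^\nu$ along $Z_H$, so it is regular. The components of its closed fiber are the exceptional divisors over the components of $Z_H$. We call the corresponding valuations {\em exceptional}.

\begin{lem}\label{local}
a) For a blow-up datum, $s$ preserves $S_H$ and $(1-s)S_H\subset tS_H$.

b) For any local datum, if $g\in S_H$ is supported in the ball $|\mu|\le|\lambda|$, then $g_\lambda$ satisfies \eqref{bound}.
\end{lem}

\begin{proof}
a) Since $s$ fixes $Z_H$ pointwise, $(1-s)S^\nu\subset(t,u_H-1)S^\nu\subset tS_H$. The function $c=u_Hs(u_H)\in L$ is $s$-invariant and congruent to 1 modulo $t$ by \eqref{saction}. Hence it is congruent to 1 modulo $t^2$. Therefore
$$s(z)=u_H^{-1}\bigl(z+(1-c)/t\bigr)\equiv z\pmod{tS_H}.$$

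b) For a segment this is \ref{segments}. For a blow-up datum, $S_H$ is graded by $\Lambda/\ZZ\alpha_H$, so we may assume that $g$ is supported on $\lambda+\ZZ\alpha_H$. Its support then lies between $\lambda$ and $s\lambda$. After division by a monomial of valuation zero, $g$ is a polynomial in $u_H$ over $L$ of degree at most $N=|\ach_H(\lambda)|$. By Gauss's lemma,
$$L[z]\cap\cO_H[z,(1+tz)^{-1}]=\cO_H[z].$$
So $g$ is a polynomial in $z$ over $\cO_H$ of degree at most $N$. Thus $\nu(g_\lambda)\ge-N=\frac12m_H|\chi(\lambda)|$.
\end{proof}

\subsection{Discrepancies}\label{discr}
Divisorial valuations are normalized to have value group $\ZZ$. For such a valuation $v$ of $F$ or $\tF$ we put $a(v)=1+\ord_v\Omega$. If a valuation $\tv$ of $\tF$ lies over a valuation $v$ of $F$, then
$$a(\tv)=e\,a(v),$$
where the ramification index $e$ is the order of the inertia group of $\tv$ in $W$.

Suppose that $\tv$ has a center on $\tB$, and let $t_1,\dots,t_n$ be \'etale coordinates there. Then $\Omega$ is a unit times $t_1\cdots t_n$ times a wedge product of logarithmic differentials. Such a product has at most a simple pole along any divisor. Hence
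\begin{equation}\label{ineq}
a(\tv)\ge\tv(t_1).
\end{equation}

\begin{prop}\label{crepant}
Let $\tv$ be a divisorial valuation of $\tF$ whose center on $\tB$ is $H$, lying over a valuation $v$ of $F$. Then $\omega$ is regular and nondegenerate at $v$ if and only if $\tv$ is an admissible Gauss valuation or an exceptional valuation.
\end{prop}

\begin{proof}
The inertia group of $\tv$ fixes $H$ pointwise, so $e\le2$.

Suppose that $\omega$ is regular and nondegenerate at $v$. Then $a(\tv)=e$, and $\tv(t)\le e$ by \eqref{ineq}. If $\tv(t)=e=2$, then $\Omega/t$ has a simple pole at $\tv$. Its residue is nonzero and changes sign under $s$. This is impossible, since $s$ acts trivially on the residue field. Therefore $\tv(t)=1$.

It follows that $\tv$ agrees on monomials with a Gauss valuation $\nu$, and has a center in the closed fiber of $Y^\nu$. Choose the $y_i$ with $\nu(y_i)=0$. Both $\omega$ and $\sum\theta_i\wedge d\log y_i$ are regular at $\tv$, hence so is $\beta$. The map $\cO_H\to\cO_{\tv}$ is essentially smooth because $\tv(t)=1$. So $\beta$ is regular at $H$, and $\nu$ is admissible.

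The form $\Omega$ generates the canonical sheaf of the regular scheme $Y^\nu$. Hence $a(\tv)$ is at least the codimension of the center, with equality only for the valuation given by blowing up the center. If the codimension is 1, then $\tv=\nu$. Otherwise the codimension and $e$ both equal 2. Then $s$ preserves $\nu$ and fixes the center pointwise, so $\tv$ is exceptional.

Conversely, a Gauss valuation has $a(\tv)=1$, and $e=1$ because $s$ acts nontrivially on the degrees of monomials. An exceptional valuation has $a(\tv)=2$, and $e=2$ by Lemma \ref{local} a). In both cases $a(v)=1$. Also $\omega$ is regular at $v$, since its pullback is regular at $\tv$.
\end{proof}

\section{Periods and monodromy}

This section contains the proof of Theorem \ref{base}.

\subsection{Derivatives of functions from the base}\label{deriv}
Let $H\subset\tB$ be a prime divisor with image $\overline H\subset B$, and let $b$ be a uniformizer at $\overline H$. We first show that
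$$\partial_vf\in\cO_H\qquad\text{for all }f\in\cO_{B,\overline H},\ v\in V.$$
Choose a prime divisor $E\subset X$ dominating $\overline H$, and a prime divisor $\tE\subset\tX$ over $E$ dominating $H$. The Hamiltonian vector field $D$ of $f$ is regular at $E$. It kills $b$, which vanishes on $E$, so it is tangent to $E$. Its lift to $\tX$ is then regular at $\tE$ and tangent to $\tE$. Hence $Dy_i/y_i$ is regular at $\tE$. By \eqref{form} this function is $\pm\partial_{\lambda_i}f$.

\subsection{Regularity of the vector fields}
Let $g$ generate the inertia group of $H$, of order $e$. Choose a uniformizer $t$ with $g(t)=\zeta t$, where $\zeta$ is a primitive $e$-th root of unity. Complete $t$ to \'etale coordinates at $H$ by functions from $\cO_{B,\overline H}$. Applying \ref{deriv} to these functions and to $b$, we see that $\partial_vt$ has a pole of order at most $e-1$. We also see that $\partial_v$ is regular at $H$ as soon as $\partial_vt$ is.

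Suppose that some $\partial_vt$ has a pole, of order $r$ with $1\le r\le e-1$. We may take $v$ to be an eigenvector of $g$. Put $\xi=\partial_v$. The derivation $(\xi t)^{-1}\xi$ preserves $\cO_H$ and sends $t$ to 1. So its kernel $\kappa$ in the completion of $\cO_H$ is a coefficient field, and the completion of $L$ is $\kappa((t))$. The element $g$ preserves $\kappa$, and hence acts trivially on it. Let $\tau\in t\kappa[[t]]$ be the solution of $\xi\tau=1$. It is an eigenvector of $g$ and vanishes to order $r+1$, so $g(\tau)=\zeta^{r+1}\tau$.

Every $\partial_{v'}$ commutes with $\xi$. Hence it preserves $\kappa$, and $\partial_{v'}\tau\in\kappa$. A continuous derivation of $\kappa((t))$ is determined by its values on $\kappa$ and $\tau$. Comparing these values gives
\begin{equation}\label{refl}
\partial_{gv'-v'}=g\partial_{v'}g^{-1}-\partial_{v'}=(\zeta^{-r-1}-1)(\partial_{v'}\tau)\,\xi.
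\end{equation}
The $\partial_{\lambda_i}$ are linearly independent over $\kappa((t))$, so $(g-1)V\subset\CC v$. An element of finite order in $GL(\Lambda)$ with this property has order at most 2. Thus $e=2$ and $r=1$. Now \eqref{refl} says that $g$ acts trivially on $V$, a contradiction.

So the $\partial_v$ are regular in codimension 1. As $\tB$ is normal, this proves a).

\subsection{Smoothness}
We use the standard argument for the Lipman--Zariski problem, cf.\ \cite[Section 6]{GKKP}. Vector fields on a normal variety lift to its functorial resolution \cite[Corollary 4.7]{GKK}. If $\varpi$ is of the first kind, the identities $\theta_i(\partial_{\lambda_j})=\delta_{ij}$ show that the lifts of the $\partial_v$ span the tangent bundle of the resolution of $\tB$. The ideal of the singular locus of $\tB$ is stable under all vector fields. It therefore generates a nonzero ideal on the resolution which is stable under the whole tangent sheaf. Such an ideal is the unit ideal. Hence $\tB$ is smooth, and $\theta$ is a coframe. A smooth projective variety with trivial tangent bundle is abelian. This proves b).

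\subsection{Homogeneous fibrations}\label{homog}
The coverings $\tB$ and $\tX$ are canonically attached to $\varpi$. So the action of a finite cover of $\Gm$ lifts to them and commutes with $W$. We keep the same weights, allowing them to be fractional. The form $\theta$ has weight $\ell$, so the $\partial_v$ have weight $-\ell$.

The domain $\CC[\tB]$ is finite over $\CC[B]$, so it is positively graded as well. By a), the $\partial_v$ are commuting locally nilpotent derivations of it. They define an action of the vector group $V$ on $\tB$ with an open orbit. Orbits of a unipotent group on an affine variety are closed, and $V$ has no nontrivial finite subgroups. Hence $\tB$ is a $V$-torsor. Taking the vertex as the origin gives c). \qed

\section{Fibrations and their divisors}

Here we prove Theorem \ref{main} b). Let $\varpi\colon X\to B$ be a toric fibration of the first kind. By Theorem \ref{base} it defines a generic datum.

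\subsection{Local data}\label{extract}
Let $H\subset\tB$ be a prime divisor. Let $\mathcal V$ be the finite nonempty set of valuations of the prime divisors of $\tX$ which dominate $H$. Since $\tX$ is normal, its coordinate ring over $\cO_H$ is
$$R_H=\{g\in S:\ \tv(g)\ge0\text{ for all }\tv\in\mathcal V\}.$$
By Proposition \ref{crepant}, each member of $\mathcal V$ is an admissible Gauss valuation or is exceptional.

Suppose that $\mathcal V$ contains Gauss valuations. They lie on a line by \ref{adm}; let $\nu',\nu''$ be the extreme ones. Every Gauss valuation between them is nonnegative on $S^{\nu'}\cap S^{\nu''}$. An exceptional valuation has a center on $Y^\nu$, where $\nu$ is the fixed point of $s_H$ on the line. As $s_H$ preserves $\{\nu',\nu''\}$, this $\nu$ is the midpoint. So exceptional valuations are also nonnegative on $S^{\nu'}\cap S^{\nu''}$. Thus $R_H$ is the ring of a segment.

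Otherwise all members of $\mathcal V$ are exceptional. They lie over the same $Y^\nu$, since $s_H$ has at most one fixed point on the line. Then $R_H$ is the ring of a blow-up datum.

By \ref{segments} and \ref{blowups}, a local datum is determined by its ring. So our local data are equivariant. Over a dense open subset of $\tB$, the $y_i$ identify $\tX$ with a trivial family of tori. Hence we have obtained a Coulomb datum.

\begin{lem}\label{nocontr}
No prime divisor of $X$ maps into a subset of codimension 2 in $B$.
\end{lem}

\begin{proof}
Let $E$ be such a divisor, let $\tE\subset\tX$ lie over it, and let $b$ be a general point of the image of $\tE$ in $\tB$. Pick one admissible valuation from each local datum. The ring $\cO_{\tB,b}$ is factorial, so we can choose the $y_i$ on which these valuations vanish for all $H\ni b$. By \ref{adm}, the form $\beta$ is then regular near $b$.

Let $z$ be a uniformizer at $\tE$, and write $y_i=z^{\eta(\lambda_i)}y_i'$ with $y_i'$ a unit and $\eta\in\Lch$. Then
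$$\omega=\theta_\eta\wedge d\log z+\sum\theta_i\wedge d\log y'_i+\beta.$$
The first term is regular at $\tE$, because $\omega$ and the other terms are. Hence $\theta_\eta=h\,dz+z\psi$ with $h$ and $\psi$ regular. The first term equals $\psi\wedge dz$, and it restricts to zero on $\tE$. The other terms restrict to zero on the fibers of $\tE\to\tB$.

These fibers are therefore isotropic, and they have dimension at least $n+1$. But $\tE\to E$ is generically \'etale, and an isotropic subspace of a tangent space to the smooth locus of $X$ has dimension at most $n$.
\end{proof}

\subsection{Reconstruction}
A rational function on the normal variety $X$ is regular as soon as it is regular along all prime divisors. By Lemma \ref{nocontr}, each of them dominates either $B$ or a divisor of $B$. Hence $\varpi_*\cO_X=\cA$, and $X=\Spec_B\cA$.

For any Coulomb datum, $\tcA$ is integrally closed in $\tF$ and integral over $\cA$. So it is the integral closure of $\cA$ in $\tF$. Thus the fibration determines the rings $S_H$, and with them the datum. \qed

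\section{Monopole operators and finite generation}\label{monopole}

We turn to Theorem \ref{main} a). The statement is local on $B$, so we assume that $B$ is affine. We put $\tA=\Gamma(\tcA)$ and $A=\tA^W$.

\subsection{Leading terms}
For $\lambda\in\Lambda$ let $\cL_\lambda$ be the sheaf on $\tB$ formed by the elements of $S_\lambda$ which satisfy \eqref{bound} at every $H$. It is invertible, and a local generator satisfies \eqref{bound} with equality. Let $W'\subset W$ be a subgroup containing all the reflections of $W$, and put $\Pi(\lambda)=\conv(W'\lambda)$. The points of $\Pi(\lambda)$ outside $W'\lambda$ have norm less than $|\lambda|$.

\begin{prop}\label{lead}
For every $u\in\Gamma(\cL_\lambda)^{W'_\lambda}$ there is an element $\hat u\in\tA^{W'}$ supported in $\Pi(\lambda)$ with $\hat u_\lambda=u$.
\end{prop}

The proof occupies \ref{reduction}--\ref{path}. We may assume that $\lambda\ne0$.

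\subsection{Reduction to a local statement}\label{reduction}
Define a sheaf $\cB\supset\tcA$ by replacing $S_H$ with $t_H^{-1}S_H$ at each negative wall. It has the same $W'$-invariants as $\tcA$. Indeed, choose $t_H$ with $s_H(t_H)=-t_H$. If $h\in S_H$ and $h/t_H$ is fixed by $s_H$, then $2h=(1-s_H)h\in t_HS_H$ by Lemma \ref{local} a).

Let $\cB^\lambda\subset\cB$ consist of the sections supported in $\{\lambda\}\cup(\Pi(\lambda)\setminus W'\lambda)$. We will show that the image of the map $\cB^\lambda\to S_\lambda$, $g\mapsto g_\lambda$, contains $\cL_\lambda$. Since $\tB$ is affine, $u$ then lifts to a global section $g$ of $\cB^\lambda$, and we can take
$$\hat u=|W'_\lambda|^{-1}\sum_{w\in W'}w(g).$$

The inclusion can be checked on stalks. So fix a closed point $b\in\tB$ and put $\cO=\cO_{\tB,b}$. Until the end of \ref{path} we consider only divisors $H$ through $b$, and $t_H\in\cO$ denotes a local equation. The reflections in the negative walls through $b$ generate a subgroup $W_0\subset W'$ which fixes $b$.

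Near $b$, a holomorphic primitive of $\theta_\chi$ has nonzero differential. By \ref{adm} it is constant on any wall with $\chi_H=\pm\chi$. So the walls are smooth at $b$, and distinct walls have non-proportional $\chi_H$.

\subsection{Shifted modules}\label{shifted}
Consider the locally finite arrangement in $\Lambda_\RR$ with the following hyperplanes:
$$\chi_H(p)\in\tfrac12+\ZZ\quad(H\text{ positive}),\qquad \ach_H(p)\in\ZZ\quad(H\text{ negative}).$$
We call these hyperplanes positive and negative as well. Let $p$ lie on no positive hyperplane. For a positive wall $H$ let $j_H(p)$ be the integer nearest to $\chi_H(p)$, and put
$$c_H(p,\mu)=\tfrac12m_H\bigl(|\chi_H(\mu)-j_H(p)|-|j_H(p)|\bigr).$$
This number does not depend on the sign of $\chi_H$. It is congruent modulo $\ZZ$ to the values of $\nu_H$ on $S_\mu$.

Let $M_p$ be the $\cO$-module of all $g\in S$ such that
\begin{itemize}
\item $\nu_H(g_\mu)\ge c_H(p,\mu)$ for all $\mu$ and all positive walls $H$;
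\item $g\in S_H$ for all other divisors $H$.
\end{itemize}
For $p$ near $0$ it is the stalk $\tcA_b$.

\begin{lem}\label{demazure}
Let $H$ be a negative wall, and write $s=s_H$, $\alpha=\alpha_H$. Suppose that $\ach_H(q)=k\in\ZZ$ and that $q$ lies on no positive hyperplane. Then there is a monomial $u$ of degree $k\alpha$ such that the operator
$$\nabla g=t_H^{-1}\bigl(g-u\,s(g)\bigr)$$
preserves $M_q$.
\end{lem}

\begin{proof}
We have $q=sq+k\alpha$. So for a positive wall $H'$ the difference
$$r_{H'}=c_{H'}(q,s\mu+k\alpha)-c_{H'}(sq,s\mu)=\tfrac12m_{H'}\bigl(|j_{H'}(sq)|-|j_{H'}(q)|\bigr)$$
does not depend on $\mu$. It is congruent modulo $\ZZ$ to the values of $\nu_{H'}$ on $S_{k\alpha}$. Put $r_{H'}=0$ for all other divisors. Since $\cO$ is factorial, there is a monomial $u$ of degree $k\alpha$ with $\nu_{H'}(u)=r_{H'}$ for all $H'$. By equivariance $s(M_q)=M_{sq}$, and by the choice of $u$ we have $uM_{sq}=M_q$.

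Since $r_{sH'}=-r_{H'}$, the function $u\,s(u)\in L$ is a unit of $\cO$. Write $u=h\,u_H^k$ with $h\in\cO_H^\times$. By \eqref{saction}, $u\,s(u)\equiv h^2$ modulo $t_H$. The ring $\cO/t_H\cO$ is normal, so the restriction of $h$ to $H$ is a unit of this ring. Lift it to a unit of $\cO$ and divide $u$ by the lift. Now $u\equiv u_H^k\equiv1$ modulo $t_HS_H$.

By Lemma \ref{local} a), $g-u\,s(g)\in t_HS_H$ for all $g\in S_H$. So $\nabla$ preserves the condition at $H$. It preserves the other conditions because $t_H$ is a unit at the other divisors.
\end{proof}

\subsection{Moving along a path}\label{path}
Fix a small $\epsilon>0$, and then a general point $p$ very close to $\epsilon\lambda$. After leaving $\lambda$, the straight path from $\lambda$ to $p$ crosses the hyperplanes of \ref{shifted} transversally and one at a time. For $q$ on this path put
$$P(q)=q+\conv\bigl(W_0(\lambda-q)\bigr).$$
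These polytopes have the common vertex $\lambda$. They are homothetic with center $\lambda$, and they grow as $q$ moves towards $p$.

We move $q$ from $\lambda$ to $p$ and maintain an element $g\in M_q$ with three properties:
\begin{itemize}
\item $g$ is supported in $P(q)$;
\item $\nu_H(g_\lambda)=c_H(q,\lambda)$ for each positive wall $H$;
\item for any other divisor $H$, $-\nu_H(g_\lambda)$ is the number of hyperplanes belonging to $H$ that have been crossed.
\end{itemize}
At $q=\lambda$ we take a monomial of degree $\lambda$ with these valuations. It exists because $\cO$ is factorial.

Suppose we pass from $q'$ to $q$ across a positive hyperplane belonging to $H$. Then $j_H$ moves one step away from $\chi_H(\lambda)$. Hence
$$c_H(q,\mu)-c_H(q',\mu)\le c_H(q,\lambda)-c_H(q',\lambda)=:r$$
for all $\mu$, and $r$ is an integer. We replace $g$ by $t_H^rg$.

Suppose we cross a negative hyperplane $\ach_H=k$ at the point $q$. We replace $g$ by $\nabla g$, with $\nabla$ as in Lemma \ref{demazure}. The operator $g\mapsto u\,s(g)$ acts on supports by the affine reflection $\bar s$ in this hyperplane, and $\bar s$ preserves $P(q)$. Before the crossing, $g$ was supported in $P(q')$ for an earlier point $q'$. That polytope contains no vertex of $P(q)$ other than $\lambda$. In particular it does not contain $\bar s\lambda$. Thus $(\nabla g)_\lambda=t_H^{-1}g_\lambda$.

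In both cases the three properties persist. At the end we have $g\in M_p=\tcA_b$. Since $p$ is very close to $\epsilon\lambda$, the lattice points of $P(p)$ lie in
$$P(\epsilon\lambda)=\epsilon\lambda+(1-\epsilon)\conv(W_0\lambda)\subset\{\lambda\}\cup(\Pi(\lambda)\setminus W'\lambda).$$
At a positive wall, $\nu_H(g_\lambda)=\frac12m_H|\chi_H(\lambda)|$. For a negative wall we have crossed $|\ach_H(\lambda)|-1$ hyperplanes if $\ach_H(\lambda)\ne0$, and none otherwise. Divide $g$ by the product of the $t_H$ over the negative walls with $\ach_H(\lambda)\ne0$. The result lies in $\cB^\lambda_b$, and its component of degree $\lambda$ generates $\cL_\lambda$ at $b$. Proposition \ref{lead} is proved. \qed

\subsection{Finite generation}\label{fg}
Filter $\tA^{W'}$ by the maximal norm of a point of the support. Lemma \ref{local} b) and Proposition \ref{lead} give an isomorphism of $\CC[B]$-modules
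\begin{equation}\label{gr}
\gr\tA^{W'}\simeq\bigoplus_{\lambda\in\Lambda/W'}\Gamma(\cL_\lambda)^{W'_\lambda}.
\end{equation}

Take for $W'$ the normal subgroup generated by the reflections. The hyperplanes $\chi_H=0$, for all the walls $H$, cut a closed chamber of $W'$ into finitely many rational cones $C$. For $\lambda,\mu\in C$ we have
$$\cL_\lambda\cL_\mu=\cL_{\lambda+\mu},\qquad W'_{\lambda+\mu}=W'_\lambda\cap W'_\mu,\qquad \Pi(\lambda)+\Pi(\mu)=\Pi(\lambda+\mu).$$
By the first equality, the algebra $\bigoplus_{\lambda\in C\cap\Lambda}\Gamma(\cL_\lambda)$ is finitely generated. By the second, $R_C=\bigoplus_{\lambda\in C\cap\Lambda}\Gamma(\cL_\lambda)^{W'_\lambda}$ is a subalgebra. The larger algebra is integral over $R_C$, since $u\in\Gamma(\cL_\lambda)$ is a root of $\prod_{w\in W'_\lambda}(x-w(u))$. By the Artin--Tate lemma, $R_C$ has a finite set of homogeneous generators.

By the third equality, $\hat u\hat u'$ is supported in $\Pi(\lambda+\mu)$ when $u,u'\in R_C$ have degrees $\lambda,\mu$. Its component at the vertex $\lambda+\mu$ is $uu'$. Induction on the norm now shows that the elements $\hat u$, for the generators $u$ of all the $R_C$, generate $\tA^{W'}$. Hence $A=(\tA^{W'})^{W/W'}$ is finitely generated. It is normal because the rings $S_H$ are. Put $X=\Spec A$.

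\subsection{The fibers}\label{fibers}
Apply \eqref{gr} with $W'=W$. Each term on the right is a direct summand of the module of sections of a line bundle on the smooth variety $\tB$. So it is a maximal Cohen--Macaulay module over $\CC[B]$.

Let $f_1,\dots,f_n$ be a system of parameters at a closed point $b\in B$. Their Koszul complex on $A_b$ then has no higher homology, and $A_b/(f)$ contains $\cO_{B,b}/(f)$. So the fiber over $b$ is nonempty, and the $f_i$ form a regular sequence at each of its points. Thus the fiber has pure dimension $n$. If $B$ is smooth, the terms of \eqref{gr} are projective, so $A$ is flat.

\subsection{The singularities}
By \ref{fibers}, every prime divisor of $X$ dominates $B$ or a divisor of $B$. The form $\omega$ is regular and nondegenerate along the former by \eqref{form}, and along the latter by Proposition \ref{crepant}. So it is symplectic on the smooth locus of $X$, and $\Omega$ trivializes the canonical sheaf.

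Let $v$ be a divisorial valuation with a center on $X$, and let $\tv$ lie over it. If $\tv$ is trivial on $L$, it has a center on the regular scheme $\Spec S$, where $\Omega$ is regular. So $a(\tv)>0$. Otherwise we can choose the coordinate $t_1$ in \ref{discr} to vanish on the center of $\tv$, and \eqref{ineq} again gives $a(\tv)>0$. Hence the integer $a(v)$ is positive, that is, $\Omega$ has no pole at $v$.

Thus $X$ has canonical singularities and trivial canonical sheaf, so its singularities are rational and Gorenstein. A variety with such singularities and with a symplectic form on its smooth locus is a symplectic variety \cite[Theorem 6]{Na1}. The projection to $B$ is a toric fibration of the first kind by construction. Theorem \ref{main} is proved. \qed

\section{Centralizers and arrangements}

It remains to prove Proposition \ref{quad} and Theorems \ref{delzant} and \ref{cones}.

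\subsection{Data over a vector space}\label{overV}
Consider a Coulomb datum with $\tB=V$ and $\theta_i=dx_i$. By \ref{adm}, $\chi_H$ is constant on a wall $H$. So the walls are affine hyperplanes, and $m$ is a multiplicity function. Take $\chi_H>0$. Then $\nu_H-\frac12m_H\chi_H$ is an admissible Gauss valuation for every $H$.

The ring $\CC[V]$ is factorial and its units are constant. So there are coordinates $y_i$, unique up to the action of $T$, on which all these valuations vanish. In these coordinates \eqref{normal} holds, and $\beta$ is regular on $V$ by \ref{adm}. The action of $W$ on $S$ is a splitting $\sigma$ of $N_m$, and the sets $Z_H$ form a marking.

The lifts \eqref{lift} preserve $\omega_0$, because $d\chi_H\wedge d\log t_H=0$. So all of $N_m$ preserves $\omega_0$. Hence $\omega=\omega_0+\beta$ is closed and invariant if and only if $\beta$ is. We have obtained a Delzant quadruple, unique up to $T$-conjugacy.

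Conversely, a quadruple gives the segments $\nu_H\pm\frac12m_H\chi_H$ for $m_H\ge0$, and the blow-up data $(\nu_H,Z_H)$ for $m_H<0$. These valuations are admissible by \ref{adm}. Proposition \ref{quad} follows. \qed

\subsection{Actions of the universal centralizer}
We use the following description of $\fZ\times_{V/W}V$, see \cite[Proposition 2.8]{BFM}. Away from the mirrors it is the product of the base with $T$, and its form is $\omega_0$. Over the local ring of the mirror $H$ of a root $\alpha$ its coordinate ring is
\begin{equation}\label{J}
\cO_H[\Lambda]\bigl[(e^\alpha-1)/t_H\bigr].
\end{equation}
In \cite{BFM} the group is almost simple. The reductive case follows by taking products and dividing by a finite central subgroup.

Let $X$ be a multiplicity free Hamiltonian $\fZ$-variety. Its geometric generic fiber is normal and connected, hence irreducible. It has dimension $n$ and a faithful action of $T$, so it contains a free open orbit. The action is generated by the Hamiltonian vector fields of functions on $V/W$. By generic smoothness, these span the tangent space to the generic fiber at every point of the smooth locus of $X$. So the complement of the open orbit has codimension at least 2. The orbit is affine, so the complement is empty.

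Thus the generic fiber of $X$ is a torsor under the generic fiber of $\fZ$. It has a section over $L=\CC(V)$. Restricting the identity $a^*\omega=p_1^*\omega_\fZ+p_2^*\omega$ to this section gives \eqref{form} with $\theta_i=dx_i$. So $\varpi$ is a toric fibration of the first kind with $\tB=V$. By Theorem \ref{main} and Proposition \ref{quad}, $X=X(m,\sigma,Z,\beta)$. A symplectic isomorphism over $V/W$ is $\fZ$-equivariant exactly when its pullback to $V$ induces the identity on $\Lambda$. This proves the second assertion of Theorem \ref{delzant}.

Conversely, let $X=X(m,\sigma,Z,\beta)$. The generic fiber of $\fZ$ acts by the coaction $u\mapsto e^\lambda\otimes u$ for $u\in S_\lambda$, and this action is Hamiltonian. We must decide when it extends. Since $\fZ$ is smooth over $V/W$, it extends to $X$ if and only if it extends to the normalized pullback $\tX$. The variety $\fZ\times_{V/W}\tX$ is normal and equidimensional over $V$. So the action extends exactly when the coaction maps each $S_H$ into $\CC[\fZ]\otimes_{\CC[V]^W}S_H$.

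For a segment this holds because $S_H$ is graded. For a blow-up datum only the generator $z$ needs to be checked, and
$$z\mapsto\frac{e^{\alpha_H}-1}{t_H}\otimes u_H+1\otimes z.$$
By \eqref{J}, this is regular if and only if $e^{\alpha_H}=1$ on $\ker\alpha$, that is, $\alpha_H\in\ZZ\alpha$. In the notation of \ref{blowups}, $\alpha=\pm\gamma$ if the coroot is primitive, and $\alpha=\pm\gamma/2$ if the coroot is divisible by 2. Also $\alpha_H=\gamma$ for $m_H=-2$, and $\alpha_H=\gamma/2$ for $m_H=-4$. So the action fails to extend exactly when $m_H=-4$ on the mirror of a primitive coroot. When it extends, $X$ is multiplicity free by Theorem \ref{main} a). Theorem \ref{delzant} is proved. \qed

\subsection{Conical varieties}
Let $X$ be conical with a homogeneous toric fibration. By Theorem \ref{base} c), Theorem \ref{main} and Proposition \ref{quad}, $X=X(m,\sigma,Z,\beta)$. The lifted $\Gm$-action of \ref{homog} scales $V$ and preserves the finite set of walls. So the walls pass through $0$. The coordinates $y_i$ of \ref{overV} are unique up to constants, so they are homogeneous. Therefore $\omega_0$ and $\beta$ have weight $\ell$. The $x_i$ have weight $\ell$, so a nonzero polynomial 2-form has weight at least $2\ell$. Hence $\beta=0$.

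The element $r_\lambda$ generates $\cL_\lambda$. Its weight is $\ell\Delta(\lambda)+\rho(\lambda)$ for a linear function $\rho$. The isomorphism \eqref{gr} respects weights and takes the form
\begin{equation}\label{grV}
\gr\CC[X]\simeq\bigoplus_{\lambda\in\Lambda/W}\bigl(\CC[V]\,r_\lambda\bigr)^{W_\lambda}.
\end{equation}
For $k=|W|$ the element $r_{k\lambda}=r_\lambda^k$ is $W_\lambda$-invariant. As $X$ is conical, $\ell\Delta(\lambda)+\rho(\lambda)>0$ for $\lambda\ne0$. Adding the inequalities for $\lambda$ and $-\lambda$ gives $\Delta(\lambda)>0$.

Conversely, take a quadruple with $\beta=0$, with walls through $0$, and with $\Delta(\lambda)>0$ for $\lambda\neq0$. Give $x_i$ the weight 2 and $y^\lambda$ the weight $\sum_Hm_H\chi_H(\lambda)$. Then $r_\lambda$ has weight $2\Delta(\lambda)$, so this $\Gm$-action commutes with $N_m$. It preserves the functions $\nu_H$. Being connected, $\Gm$ also preserves each component of the fixed loci, and hence the marking. So it acts on $X$, and $\omega$ has weight 2. By \eqref{grV} the grading is conical. Molien's formula applied to \eqref{grV} gives the Hilbert series. Theorem \ref{cones} is proved. \qed

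\subsection{Examples}
a) For $G=T$ the only invariants are the weighted arrangement and $\beta$. Writing $\beta=\sum df_i\wedge dx_i$, one can remove $\beta$ by passing to the coordinates $e^{-f_i}y_i$. By Theorem \ref{delzant}, no algebraic isomorphism of Hamiltonian varieties removes it.

b) Let $n=1$ and $W=\{\pm1\}$, with multiplicity $m$ at $x=0$ and no other walls. The lifts of $-1$ are $y\mapsto cx^m/y$, and each has square $y\mapsto(-1)^my$. So a splitting exists if and only if $m$ is even. For $m=2k-4>0$ we get the quotient of $pq=x^m$ by $(p,q,x)\mapsto(q,p,-x)$, the Kleinian singularity $D_k$. The values $m=-2$ and $m=-4$ give the universal centralizers of $SL_2$ and $PGL_2$.

c) Let $G=SL_2\times SL_2$, with walls $x_1=\pm x_2$ of multiplicity 1. The lifts \eqref{lift} of the two reflections are
$$\dot s_1(y_1,y_2)=\Bigl(\frac{x_1^2-x_2^2}{y_1},\ \frac{x_1-x_2}{x_1+x_2}\,y_2\Bigr),\qquad \dot s_2(y_1,y_2)=(y_1,y_2^{-1}).$$
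They are commuting involutions, so with $\beta=0$ they define a conical $\fZ$-variety. A rational section of its moment map would send $y_1$ to an $s_2$-invariant function $f\in\CC(V)$ with $f\,s_1(f)=x_1^2-x_2^2$. Both reflections exchange the two walls. So $f\,s_1(f)$ has even order along each wall, a contradiction. Thus the moment map has no rational section.

\end{document}
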